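\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Baut{\mathrm{B\,aut}}
\def\aut{\mathrm{aut}}
\def\Der{\mathrm{Der}}
\def\Hom{\mathrm{Hom}}
\def\supp{\mathrm{supp}\,}
\def\A{\mathcal{A}}
\def\T{\mathcal{T}}

\begin{document}

\title[Classifying Spaces for Elliptic Fibres]
{Postnikov Sections of the Classifying Space for Fibrations with Elliptic Fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Schlessinger asked which rational homotopy types occur as the classifying
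space $\Baut_1(X)$ for fibrations with fibre $X$. When $X$ is elliptic, many
spaces are known not to occur. We prove that no obstruction can be seen in a
fixed finite range of degrees. Given any simply connected space $Y$ of finite
type and any $n$, we construct a closed manifold $M$, an iterated bundle of
odd-dimensional spheres, such that $\Baut_1(M)$ has the rational $n$-type of
$Y$. As a consequence, the rational retracts of the classifying spaces for
elliptic fibres are exactly the simply connected spaces with
finite-dimensional rational homotopy.
\end{abstract}
\maketitle

\section{Introduction.}

Let $X$ be a simply connected CW complex and let $\aut_1(X)$ be the monoid of
self-maps of $X$ homotopic to the identity. A fibration with fibre $X$ over a
simply connected base $B$ is determined by a classifying map
$h\colon B\to\Baut_1(X)$ \cite{St}. Sullivan \cite{Su} described the rational
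homotopy of $\Baut_1(X)$ by means of the derivations of the minimal model of
$X$, and Schlessinger and Stasheff \cite{S-S} gave a parallel description with
Lie models. In \cite{L-S1}, Lupton and Smith computed the effect of $h$ on
rational homotopy groups in these terms. They used the result to prove that,
for a finite fibre, this homomorphism vanishes exactly when the rationalized
evaluation subgroup of the fibre inclusion is an extension of the homotopy of
the base by the Gottlieb group of the fibre.

These results leave open the question of what the target of a classifying map
can be. Schlessinger asked whether every simply connected rational homotopy
type is of the form $\Baut_1(X)$ \cite[p.519]{F-H-T}. Most work on this
question assumes that $X$ is \emph{$\pi$-finite}, meaning that
$\pi_*(X)\otimes\Q$ is finite-dimensional, or that $X$ is \emph{elliptic},
meaning that $H^*(X;\Q)$ is finite-dimensional as well. Under these hypotheses
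some special families have been realized \cite{L-S2}, and there is a growing
list of obstructions. Yamaguchi \cite{Y} determined the elliptic $X$ for which
$\Baut_1(X)$ has rank one. Lupton and Smith \cite{L-S2,L-S3} showed that $S^4$
and $\C P^m$, $m=2,3,4$, do not arise from any $\pi$-finite $X$. Recently Bai,
Liu and Zha \cite{B-L-Z1} proved the same for all even-dimensional spheres and
for the products $K(\Q^s,m)\times K(\Q^t,m+1)$ with $s,t\geq 1$; see also
\cite{B-L-Z2}.

In this paper we show that, in any finite range of degrees, every rational
homotopy type does arise, and from elliptic spaces of the simplest kind. Call a
closed smooth manifold $M$ an \emph{odd sphere tower} if there is a sequence
$$M=M_q\to M_{q-1}\to\cdots\to M_0=*$$
in which each map is the unit sphere bundle of a complex vector bundle of rank
at least two. Such a manifold is simply connected and elliptic.

\begin{theorem}\label{thm:main}
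Let $n\geq 2$ and let $Y$ be a simply connected rational space of finite type
with $\pi_i(Y)=0$ for $i>n$. Then there are an $n$-connected odd sphere tower
$M$ and a map
$$h\colon Y\longrightarrow \Baut_1(M)_\Q$$
that induces an isomorphism on $\pi_i$ for all $i\leq n$. In particular, $Y$
is both the $n$th Postnikov section and a homotopy retract of
$\Baut_1(M)_\Q$.
\end{theorem}

Applied to the Postnikov sections of an arbitrary simply connected space of
finite type, the theorem answers Schlessinger's question affirmatively through
any prescribed degree, with a fibre that is at once a closed manifold and
$\pi$-finite. It does not give an equivalence in all degrees, and the results
quoted above show that no theorem about elliptic fibres could. It does give a
complete list of the retracts of these classifying spaces. It also shows that
the Samelson products in $\pi_*(\aut_1(M))\otimes\Q$, and the characteristic
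classes of fibrations with elliptic fibre, are arbitrary in any finite range
(Corollaries~\ref{cor:range} and \ref{cor:retract}).

The proof uses Sullivan algebras with an extra grading by weights. In
Section~\ref{sec:weights}, we use the description of the classifying map from
\cite{L-S1} to reduce Theorem~\ref{thm:main} to a problem about
weight-preserving derivations. In Section~\ref{sec:path}, we solve this problem
with a weighted form of the path fibration of $Y$. The resulting fibre is
$\pi$-finite but has infinite-dimensional cohomology. The main step comes in
Section~\ref{sec:odd}, where we replace this fibre by one with only odd-degree
generators, without changing the relevant homology of derivations. For this we
split each generator into copies indexed by the cells of a highly connected
configuration space. We draw the consequences in
Section~\ref{sec:realization}.

\begin{remark}\label{rem:credit}
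The closest earlier universality result for elliptic spaces known to us is that
of Costoya and Viruel \cite{C-V}, who realize every finite group as the group
of self-equivalences of an elliptic rational space. Their theorem concerns
$\pi_0$ of the monoid of self-equivalences, while ours concerns the identity
component. Theorem~\ref{thm:main} is also in the spirit of Vakil's ``Murphy's
law'' for moduli spaces \cite{V}, although the methods are different. We adapt
several known devices. The homogenization in Section~\ref{sec:path} is a Rees
algebra construction. The algebra $\T$ of Section~\ref{sec:odd} is patterned on
Haefliger's model for a space of sections \cite{Hae}. The passage to squarefree
weights is analogous to the polarization of a monomial ideal. The connectivity
result we need is due to B\'ar\'any, Shlosman and Sz\H{u}cs \cite{B-S-S}.
\end{remark}

\section{Weighted Derivations and the Classifying Map}\label{sec:weights}

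We refer to \cite{F-H-T} for Sullivan's theory. All algebras are graded
commutative over $\Q$, and differentials raise degree by one. In the
intermediate constructions we allow generators of any integer degree. For a map
$\phi\colon A\to B$ of DG algebras, $\Der_i(A,B;\phi)$ denotes the space of
$\phi$-derivations that lower degree by $i\in\Z$. The boundary of $\theta$ is
$d\theta-(-1)^i\theta d$. We abbreviate $\Der(A,A;1)$ to $\Der(A)$.

From now until the end of Section~\ref{sec:odd}, we fix $n$ and $Y$ as in
Theorem~\ref{thm:main}. Let $\Lambda V,d$ be the minimal model of $Y$. Choose a
homogeneous basis $y_1,\ldots,y_r$ of $V$ with degrees
$$2\leq n_1\leq\cdots\leq n_r\leq n.$$

Suppose that $\Lambda V\otimes\Lambda W,D$ is a DG algebra containing
$\Lambda V,d$. For $\chi\in\Lambda W$, write
\begin{equation}\label{eq:theta}
D\chi\equiv d\chi+\sum_j y_j\,\theta_j(\chi)
\pmod{\Lambda^{\geq2}V\otimes\Lambda W},
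\end{equation}
with $d\chi$ and $\theta_j(\chi)$ in $\Lambda W$. We call $\Lambda W,d$ the
\emph{fibre}. Since $D^2=0$ and $dV\subseteq\Lambda^{\geq 2}V$, each $\theta_j$
is a cycle of degree $n_j-1$ in $\Der(\Lambda W)$.

Assume for the moment that this is a relative Sullivan algebra, and that its
fibre is the minimal model of a simply connected finite complex $X$. Spatial
realization gives a fibration over $Y$ with fibre $X_\Q$
\cite[\S17]{F-H-T}. It is classified by a map
$$h\colon Y\to\Baut_1(X_\Q)\simeq\Baut_1(X)_\Q .$$
We will use the following result \cite[Th.3.1, Th.3.2]{L-S1}.

\begin{theorem}[Lupton--Smith]\label{thm:LS}
There are isomorphisms
$$\pi_i(\Baut_1(X))\otimes\Q\cong H_{i-1}(\Der(\Lambda W)),\qquad i\geq2,$$
under which $h_\sharp$ carries the element of $\pi_{n_j}(Y)$ dual to $y_j$ to
the class of $\theta_j$.
\end{theorem}

The result is stated in \cite{L-S1} for fibrations with fibre $X$, and the form
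above follows by naturality. Indeed, each $\alpha\in\pi_i(Y)$ has a nonzero
multiple whose image under $h_\sharp$ comes from $\pi_i(\Baut_1(X))$. The
pullback along this multiple is the fibrewise rationalization of a fibration
over $S^i$ with fibre $X$.

By a \emph{weighted family} we mean a DG algebra
$\Lambda V\otimes\Lambda W,D$ containing $\Lambda V,d$, together with a second
grading by \emph{weights} in $\N^t$ for some $t$, subject to three conditions.
\begin{itemize}
\item[(1)] Weights add under products, are preserved by $D$, and play no part
in signs.
\item[(2)] $V$ has weight zero, and $W$ has a finite basis of elements that are
homogeneous in degree and in weight, all of nonzero weight.
\item[(3)] $DW\subseteq\Lambda V\otimes\Lambda^{\geq2}W$.
\end{itemize}
It follows that the differential of a generator in $W$ involves only elements
of $V$ and generators of smaller total weight. We write $\Der^0$ for the
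subcomplex of weight-preserving derivations, so that
$\theta_j\in\Der^0(\Lambda W)$. Say the family is \emph{complete} if the
classes of $\theta_1,\ldots,\theta_r$ form a basis of
$\bigoplus_{i\geq1}H_i(\Der^0(\Lambda W))$.

Our goal in the next two sections is a complete family with only odd-degree
generators. We first show that this suffices. The following lemma is well
known, and we include a proof for convenience.

\begin{lemma}\label{lem:tower}
A minimal Sullivan algebra with finitely many generators, all of odd degree at
least $3$, is the minimal model of an odd sphere tower. The dimensions of the
spheres are the degrees of the generators.
\end{lemma}

\begin{proof}
We adjoin one generator at a time. It is enough to show that, for a finite
complex $Z$ and $c\in H^{2m}(Z;\Z)$, some nonzero multiple of $c$ is the top
Chern class of a complex bundle of rank $m$.

The Chern classes give a map $BU(m)\to\prod_{i\leq m}K(\Z,2i)$ whose homotopy
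fibre has finite homotopy groups. Multiplication by a prime $p$ on $K(\Z,2m)$
is zero on reduced mod $p$ cohomology, because that cohomology is generated by
Steenrod operations on the fundamental class. By induction on the order of a
finite abelian group $G$, multiplication by a suitable nonzero integer is zero
on $\widetilde H^*(K(\Z,2m);G)$. Hence the inclusion of the factor $K(\Z,2m)$,
preceded by a suitable multiplication, lifts through any given finite number of
stages of the Moore--Postnikov tower. Since $Z$ is finite, a nonzero multiple
of $c$ lifts to $BU(m)$.
\end{proof}

\begin{proposition}\label{prop:reduction}
If there is a complete weighted family $\Lambda V\otimes\Lambda U,D$ with $U$
concentrated in odd degrees, then Theorem~\ref{thm:main} holds for $Y$ and $n$.
\end{proposition}

\begin{proof}
The algebra $\Lambda U$ is finite-dimensional. Let $L$ bound the absolute
values of the degrees that occur in it. Choose an additive map
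$\ell\colon\N^t\to\N$, with positive even values on the standard basis, whose
values on any two distinct weights occurring in $\Lambda U$ differ by more than
$n+2L$. To do this, take a positive integral linear form that is injective on
this finite set of weights, and multiply it by a large even number.

Now regrade $\Lambda V\otimes\Lambda U$, giving an element of degree $i$ and
weight $\lambda$ the new degree $i+\ell(\lambda)$. Parities are unchanged, the
grading of $\Lambda V$ is unchanged, and $D$ still has degree one. The weight
zero occurs in $\Lambda U$, so every generator in $U$ now has odd degree
greater than $n$. We thus have a relative Sullivan algebra with minimal fibre.
By Lemma~\ref{lem:tower}, the fibre is the model of an $n$-connected odd sphere
tower $M$.

Suppose that a homogeneous derivation sends a generator of weight $\lambda$ to
an element with a nonzero component of weight $\lambda'\neq\lambda$. By the
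choice of $\ell$, its new degree has absolute value greater than $n$. Therefore
$\Der_i(\Lambda U)=\Der^0_i(\Lambda U)$ for $0\leq i\leq n$. The degrees of
weight-preserving derivations are not affected by the regrading. Completeness
now shows that the classes of the $\theta_j$ form a basis of
$\bigoplus_{1\leq i\leq n-1}H_i(\Der(\Lambda U))$. By Theorem~\ref{thm:LS}, the
classifying map $h$ is an isomorphism on $\pi_i$ for $i\leq n$.

Finally, the composite of $h$ with the projection to the $n$th Postnikov
section of $\Baut_1(M)_\Q$ is a weak equivalence. This gives the last assertion
of the theorem.
\end{proof}

\section{A Weighted Form of the Path Fibration}\label{sec:path}

In this section we construct a complete family without regard to parity.

Let $V'$ be a second copy of $V$, with basis $y'_i$. Let $\overline V$ have
basis $\bar y_i$, with $|\bar y_i|=n_i-1$. The usual model for the space of
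free paths in $Y$ \cite[\S15(c)]{F-H-T} is a DG algebra
$\Lambda V\otimes\Lambda V'\otimes\Lambda\overline V,D$ in which $\Lambda V$
and $\Lambda V'$ are copies of the minimal model, and
\begin{equation}\label{eq:path}
D\bar y_i=y'_i-y_i+R_i .
\end{equation}
Here $R_i$ is a decomposable polynomial in the $y_j$, $y'_j$ and $\bar y_j$
with $j<i$. Its fibre over $\Lambda V$ is the contractible Sullivan algebra
$\Lambda(V'\oplus\overline V)$, which has cohomology $\Q$.

List the generators of the fibre as
$$g_1,\ldots,g_{2r}=y'_1,\ldots,y'_r,\ \bar y_1,\ldots,\bar y_r .$$
Introduce cocycles $a$ and $b$ of degree zero, with weights $(1,1)$ and $(1,0)$
respectively. Put $c=n+2$ and define Laurent monomials
$$\mu_t=a^{c^t}b^{-n_t}\quad(t\leq r),\qquad \mu_t=a^{c^t}\quad(t>r).$$
Inside
$\Q[a^{\pm1},b^{\pm1}]\otimes\Lambda V\otimes\Lambda V'\otimes\Lambda\overline V$,
where only $a$ and $b$ carry weight, set
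$$u_t=\mu_tg_t,\qquad W=\Q(a,b,u_1,\ldots,u_{2r}).$$
The subalgebra generated by $V$ and $W$ is free on these generators. The listed
generators of $W$ have distinct nonzero weights in $\N^2$.

Consider a monomial $g_{s_1}\cdots g_{s_q}$ with $q\leq n+1$ and all $s_i<t$.
Then
\begin{equation}\label{eq:homogenize}
\mu_t\,g_{s_1}\cdots g_{s_q}=a^{e}b^{f}\,u_{s_1}\cdots u_{s_q},
\qquad e=c^t-\sum_i c^{s_i}>0 .
\end{equation}
If $t>r$, then $f\geq0$. If $t\leq r$ and the monomial occurs in $Dg_t$, then
$f=\sum_in_{s_i}-n_t=1$. Every term of $Dg_t$ is an element of $\Lambda V$
times a monomial of this kind. Hence $\Lambda V\otimes\Lambda W$ is closed
under $D$. Condition (3) holds because $e>0$, and because $e\geq2$ when $q=0$.
So $\Lambda V\otimes\Lambda W,D$ is a weighted family.

\begin{proposition}\label{prop:path}
This family is complete.
\end{proposition}

\begin{proof}
Let $B=\Lambda(a,b,u_1,\ldots,u_r)$, a DG subalgebra of $\Lambda W$. Let
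$\mathcal E^0\subseteq\Der^0(\Lambda W)$ consist of the derivations that vanish
on $B$. It contains each $\theta_j$, since $D=d$ on $B$. The quotient
$\Der^0(\Lambda W)/\mathcal E^0$ is the complex of weight-preserving
derivations $B\to\Lambda W$.

We claim that this quotient is zero in positive degrees. The generators $a$ and
$b$ have degree zero, and $\Lambda W$ has no elements of negative degree.
Suppose next that $a^eb^fu_{s_1}\cdots u_{s_q}$ has the weight of $u_t$, with
$t\leq r$. Then $\mu_t=a^eb^f\mu_{s_1}\cdots\mu_{s_q}$. The exponent of $a$
shows that all $s_i\leq t$. The exponent of $b$ then gives
$\sum_in_{s_i}=n_t+f\geq n_t$. Thus the monomial has degree at least that of
$u_t$, which proves the claim. Consequently
$$H_i(\mathcal E^0)\cong H_i(\Der^0(\Lambda W))\qquad\text{for } i\geq1 .$$

Let $\mathcal E$ be the complex of all derivations of
$\Lambda(V'\oplus\overline V)$ that vanish on $V'$. Setting $a=b=1$ gives a
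chain map $\mathcal E^0\to\mathcal E$. It is injective, since the exponents of
$a$ and $b$ in a monomial are determined by its weight and its other factors.
It is also surjective in positive degrees. For a monomial of degree less than
$|\bar y_i|$ has at most $n$ factors, all of which precede $\bar y_i$ in our
list, and so (\ref{eq:homogenize}) applies to it. It follows that
$H_i(\mathcal E^0)\cong H_i(\mathcal E)$ for $i\geq1$.

The augmentation $\Lambda(V'\oplus\overline V)\to\Q$ is a quasi-isomorphism.
Filtering by the first generator on which a derivation is nonzero, we see that
it induces a quasi-isomorphism $\mathcal E\to\Hom(\overline V,\Q)$. The target
has zero differential. By (\ref{eq:path}), the image of $\theta_j$ is the
negative of the functional dual to $\bar y_j$. These images form a basis, as
required.
\end{proof}

\begin{example}
Take $Y=K(\Q,2)$ and $n=2$. Then $W=\Q(a,b,u_1,u_2)$ with $|u_1|=2$ and
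$|u_2|=1$, and
$$Du_2=a^{12}b^2u_1-a^{16}y_1 .$$
The derivation $\theta_1=-a^{16}\,\partial/\partial u_2$ spans the
weight-preserving derivations of positive degree. In the unweighted path
fibration, $\partial/\partial\bar y_1$ is, up to sign, the boundary of
$\partial/\partial y'_1$. That relation has no weighted counterpart, because
$\mu_1=a^4b^{-2}$ is not a polynomial.
\end{example}

It will be convenient to have weights in $\N$. Choose distinct primes $p$ and
$p'$ larger than both coordinates of the weight of every generator, and replace
the weight $(i,j)$ by $pi+p'j$. Suppose that $(i_0,j_0)$ is the weight of a
generator and that $pi+p'j=pi_0+p'j_0$ with $i,j\geq0$. Then
$i\equiv i_0\pmod{p'}$ and $j\equiv j_0\pmod p$. Hence $i\geq i_0$ and
$j\geq j_0$, and so $(i,j)=(i_0,j_0)$. The complex $\Der^0(\Lambda W)$ is
therefore unchanged, and the generators still have distinct weights. We record
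what we have obtained.

\begin{corollary}\label{cor:single}
There is a complete weighted family $\Lambda V\otimes\Lambda W,D$, with weights
in $\N$, in which $W$ has a basis $\{w_k\}_{k\in\mathcal W}$ indexed by a
finite set $\mathcal W$ of positive integers. The generator $w_k$ has weight
$k$, and $0\leq|w_k|\leq n$. \qed
\end{corollary}

\section{Configurations and the Elimination of Even Generators}\label{sec:odd}

We now convert the family of Corollary~\ref{cor:single} into one with only odd
generators. The parity of a generator can be changed by multiplying it by a new
odd variable. That variable has square zero, however, and so this destroys any
term of the differential in which it would occur twice. To avoid the
difficulty, we first replace each generator by many copies, in such a way that
the factors of each term use disjoint sets of labels. We then check that the
copies contribute no new homology of derivations in positive degrees.

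Let $m$ be the largest element of $\mathcal W$ and put $N=n+m$. A \emph{flag}
is a chain $\sigma=(A_0\subsetneq\cdots\subsetneq A_p)$ of nonempty subsets of
$\{1,\ldots,N\}$. Its dimension is $p$, its \emph{support} is $A_p$, and its
\emph{faces} are its nonempty subchains. Thus the flags are the simplices of
the barycentric subdivision of the simplex with $N$ vertices. We subdivide in
order to have the following property:
\begin{equation}\label{eq:meet}
\text{any two faces of one flag have intersecting supports.}
\end{equation}
Indeed, both supports contain $A_0$.

A \emph{configuration} of size $k$ is a set $\kappa$ of $k$ flags with pairwise
disjoint supports. We write $\dim\kappa$ for the sum of their dimensions and
$\supp\kappa$ for the union of their supports. Put $\kappa'\leq\kappa$ if each
flag of $\kappa'$ is a face of a flag of $\kappa$. By (\ref{eq:meet}), distinct
flags of $\kappa'$ then lie in distinct flags of $\kappa$. This relation is a
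partial order. If $\kappa'\leq\kappa$ and the two have the same size, we call
$\kappa'$ a \emph{face} of $\kappa$.

Let $\Delta_k$ be the cell complex whose cells are the products
$\sigma_1\times\cdots\times\sigma_k$ of flags with pairwise disjoint supports.
The symmetric group $\Sigma_k$ permutes the cells freely, and the orbits are
the configurations of size $k$. The complex $\Delta_k$ is a subdivision of the
$k$-fold deleted product of the simplex, that is, of the union of all products
of $k$ pairwise disjoint faces. By \cite{B-S-S},
\begin{equation}\label{eq:BSS}
\Delta_k\ \text{is $(N-k-1)$-connected for } 1\leq k<N .
\end{equation}

Let $C^*,\delta$ be the rational simplicial cochain complex of the subdivided
simplex, with basis $\sigma^*$ dual to the flags. Let $\Omega$ be the quotient
of the free DG algebra $\Lambda C^*$ by the ideal generated by the products
$\sigma^*\tau^*$ with $\supp\sigma\cap\supp\tau\neq\emptyset$. This ideal is
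closed under $\delta$, since passing to a coface can only enlarge the support.
Write $\Omega_k$ for the part of word length $k$. It has a basis of monomials
$\kappa^*$, of degree $\dim\kappa$, indexed by the configurations of size $k$.
As a complex, $\Omega_k=C^*(\Delta_k)_{\Sigma_k}$.

Let $I$ be the set of configurations whose size lies in $\mathcal W$. Define
$$\T=\Lambda(\xi_\kappa\mid\kappa\in I),\qquad
|\xi_\kappa|=|w_k|-\dim\kappa\quad\text{for $\kappa$ of size $k$}.$$
Define a map of $\Lambda V$-algebras
$$\iota\colon\Lambda V\otimes\Lambda W\to\Lambda V\otimes\T\otimes\Omega,
\qquad
\iota(w_k)=\sum_{\kappa\text{ of size }k}\xi_\kappa\otimes\kappa^* .$$
It preserves degrees and sends weight $k$ into
$\Lambda V\otimes\T\otimes\Omega_k$. By comparing coefficients of the
$\kappa^*$, we see that there is a unique derivation $D$ of
$\Lambda V\otimes\T$, extending the differential of $\Lambda V$, for which
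\begin{equation}\label{eq:iota}
(D\otimes1+1\otimes\delta)\circ\iota=\iota\circ D .
\end{equation}
Applying this twice gives $(D^2\otimes1)\iota(w_k)=0$, and so $D^2=0$. As in
(\ref{eq:theta}), we obtain a differential $d$ on $\T$ and cycles
$\theta'_j\in\Der(\T)$. The terms of (\ref{eq:iota}) that are linear in $V$
give
\begin{equation}\label{eq:thetaprime}
(\theta'_j\otimes1)\circ\iota=\iota\circ\theta_j .
\end{equation}

For any configuration $\kappa$, let $F_\kappa\subseteq\T$ be spanned by the
monomials $\xi_{\kappa_1}\cdots\xi_{\kappa_q}$ in which the $\kappa_i\in I$
have pairwise disjoint supports and $\kappa_1\cup\cdots\cup\kappa_q$ is a face
of $\kappa$. We have $F_{\kappa'}\subseteq F_\kappa$ if $\kappa'$ is a face of
$\kappa$. We also have $F_\kappa F_{\kappa'}\subseteq F_{\kappa\cup\kappa'}$ if
$\kappa$ and $\kappa'$ have disjoint supports.

By (\ref{eq:iota}), $D\xi_\kappa$ is the sum of two parts. One is a linear
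combination of the $\xi_{\kappa'}$, with $\kappa'$ a face of $\kappa$ of
codimension one. The other comes from $Dw_k$ and lies in
$\Lambda V\otimes(F_\kappa\cap\T^{\geq2})$, where $\T^{\geq2}$ denotes the
decomposables. In particular,
\begin{equation}\label{eq:filtered}
D\xi_\kappa\in\Lambda V\otimes F_\kappa,
\quad\text{and $D\xi_\kappa$ does not involve $\xi_\kappa$.}
\end{equation}
It follows that $dF_\kappa\subseteq F_\kappa$ for all $\kappa$. Hence
$$\A=\bigoplus_k\A_k,\qquad
\A_k=\bigoplus_{\kappa\text{ of size }k}F_\kappa\otimes\kappa^*,$$
is a DG subalgebra of $\T\otimes\Omega$. We give $\A_k$ weight $k$. Reducing
modulo $V$, we obtain a weight-preserving map of DG algebras
$\iota\colon\Lambda W\to\A$. Write $(\Lambda W)_k$ for the part of $\Lambda W$
of weight $k$.

\begin{lemma}\label{lem:config}
For $1\leq k\leq m$, the map $\iota\colon(\Lambda W)_k\to\A_k$ is injective.
The cohomology of its cokernel vanishes in degrees less than $N-k$.
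\end{lemma}

\begin{proof}
Filter the source by word length in $W$, and the target by word length in the
$\xi_\kappa$. These filtrations are finite, and $\iota$ preserves word length.
The differential of $\Lambda W$ is decomposable. So on passing to the
associated graded complexes, we may assume that this differential is zero. The
differential of $\T$ is then linear, and the span of the $\xi_\kappa$ of size
$j$ is the complex $w_j\otimes(\Omega_j)^*$. Under this identification,
$\iota(w_j)$ is $w_j$ times the canonical cocycle of
$(\Omega_j)^*\otimes\Omega_j$.

Let $K\subseteq C_*(\Delta_k)\otimes C^*(\Delta_k)$ be spanned by the elements
$\tau\otimes\rho^*$ with $\tau$ a face of the cell $\rho$, possibly $\rho$
itself. We place such an element in degree $\dim\rho-\dim\tau$. Then $K$ is a
$\Sigma_k$-invariant subcomplex. The augmentation of $C_*(\Delta_k)$ induces a
map $K\to C^*(\Delta_k)$. This is a quasi-isomorphism, as one sees by filtering
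by $\dim\rho$ and using the contractibility of each closed cell. The canonical
element $\omega=\sum_\rho\pm\rho\otimes\rho^*$ is an invariant cocycle of $K$,
and it maps to the unit cochain. By (\ref{eq:BSS}),
\begin{equation}\label{eq:K}
H^i(K/\Q\omega)=0\qquad\text{for } i<N-k .
\end{equation}

For each subset $J\subseteq\{1,\ldots,k\}$ whose cardinality $j$ lies in
$\mathcal W$, introduce a graded commutative symbol $w_J$ of degree $|w_j|$.
Let $P$ be spanned by the products $w_{J_1}\cdots w_{J_q}$ in which
$J_1,\ldots,J_q$ partition $\{1,\ldots,k\}$. This is a representation of
$\Sigma_k$, concentrated in nonnegative degrees. Sending $w_J$ to $w_j$ gives
an isomorphism $P_{\Sigma_k}\cong(\Lambda W)_k$.

For a cell $\tau=\tau_1\times\cdots\times\tau_k$, write $\tau|J$ for the
configuration $\{\tau_i\mid i\in J\}$. With signs given by the Koszul rule,
define a chain map $P\otimes K\to\A_k$ by
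$$w_{J_1}\cdots w_{J_q}\otimes\tau\otimes\rho^*\longmapsto
\pm\,\xi_{\tau|J_1}\cdots\xi_{\tau|J_q}\otimes[\rho^*],$$
where $[\rho^*]$ is the image of $\rho^*$ in $\Omega_k$. The map is invariant
under $\Sigma_k$, and it induces an isomorphism
\begin{equation}\label{eq:coinv}
(P\otimes K)_{\Sigma_k}\cong\A_k .
\end{equation}
To see this, recall that $\Sigma_k$ permutes the cells freely. Choose one cell
$\rho$ over each configuration $\kappa$. The monomials that span $F_\kappa$
then correspond bijectively to the pairs consisting of a face $\tau$ of $\rho$
and a partition of $\{1,\ldots,k\}$ into blocks with sizes in $\mathcal W$.

If $J_i$ has $j_i$ elements, the image of $w_{J_1}\cdots w_{J_q}\otimes\omega$
is
$$j_1!\cdots j_q!\;\iota(w_{j_1}\cdots w_{j_q}),$$
because a configuration of size $j$ has $j!$ orderings. Thus (\ref{eq:coinv})
identifies $\iota$, up to a nonzero factor on each monomial, with the map
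$(P\otimes\Q\omega)_{\Sigma_k}\to(P\otimes K)_{\Sigma_k}$. Taking coinvariants
is exact over $\Q$. So $\iota$ is injective, with cokernel
$(P\otimes K/\Q\omega)_{\Sigma_k}$. The result follows from (\ref{eq:K}).
\end{proof}

Let $\mathcal D\subseteq\Der(\T)$ be the subcomplex of derivations $\theta$
with $\theta(\xi_\kappa)\in F_\kappa$ for all $\kappa\in I$. By
(\ref{eq:filtered}), it contains the $\theta'_j$.

\begin{proposition}\label{prop:D}
The classes of $\theta'_1,\ldots,\theta'_r$ form a basis of
$\bigoplus_{i\geq1}H_i(\mathcal D)$.
\end{proposition}

\begin{proof}
The assignment $\theta\mapsto(\theta\otimes1)\circ\iota$ is a chain map
$\mathcal D\to\Der^0(\Lambda W,\A;\iota)$. It is an isomorphism, because the
value $\sum_\kappa\theta(\xi_\kappa)\otimes\kappa^*$ on $w_k$ may be any
element of $\A_k$, and these values determine $\theta$.

Composition with $\iota$ gives a chain map
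$$\iota_*\colon\Der^0(\Lambda W)\to\Der^0(\Lambda W,\A;\iota),$$
which is injective by Lemma~\ref{lem:config}. Filter its cokernel by the first
$k$ for which the value on $w_k$ is nonzero. The successive quotients are the
complexes $\Hom(\Q w_k,\A_k/\iota(\Lambda W)_k)$. By Lemma~\ref{lem:config},
such a complex has homology in degree $i$ only if $|w_k|-i\geq N-k$. Since
$|w_k|\leq n$ and $N-k\geq n$, this forces $i\leq0$.

The cokernel therefore has no homology in positive degrees, and $\iota_*$ is an
isomorphism on $H_i$ for $i\geq1$. By (\ref{eq:thetaprime}), $\iota_*\theta_j$
corresponds to $\theta'_j$. The result now follows from the completeness of the
family of Corollary~\ref{cor:single}.
\end{proof}

It remains to realize $\mathcal D$ by the weight-preserving derivations of an
exterior algebra.

\begin{theorem}\label{thm:odd}
There is a complete weighted family $\Lambda V\otimes\Lambda U,D$ with $U$
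concentrated in odd degrees.
\end{theorem}

\begin{proof}
For each $\kappa\in I$, take a set $S_\kappa$ with one or two elements. Form
the disjoint union $S=\{1,\ldots,N\}\sqcup\coprod_{\kappa\in I}S_\kappa$, and
put
$$S(\kappa)=\supp\kappa\ \cup
\bigcup_{\kappa'\in I,\ \kappa'\leq\kappa}S_{\kappa'} .$$
We choose the sizes of the sets $S_\kappa$, by induction along the partial
order, so that
$$\#S(\kappa)+|\xi_\kappa|\quad\text{is odd for every }\kappa\in I .$$
These sets have two properties:
\begin{itemize}
\item[(a)] $S(\kappa')\subseteq S(\kappa)$ if and only if $\kappa'\leq\kappa$;
\item[(b)] $S(\kappa')\cap S(\kappa)=\emptyset$ if and only if $\kappa'$ and
$\kappa$ have disjoint supports.
\end{itemize}
Property (a) holds because $S_{\kappa'}$ is nonempty. For (b), note that a
configuration in $I$ below both $\kappa$ and $\kappa'$ has a nonempty support,
which is contained in the supports of both.

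Let $E=\Lambda(\varepsilon_s\mid s\in S)$ be the exterior algebra on cocycles
of degree one. Order $S$, and write $\varepsilon_A$ for the ordered product
over a subset $A\subseteq S$. Let $U$ have as basis the $\varepsilon_s$
together with elements $x_\kappa$, $\kappa\in I$, of degree
$\#S(\kappa)+|\xi_\kappa|$. All of these generators have odd degree. Define a
map of algebras
$$\phi\colon\Lambda U\to E\otimes\T,\qquad
\phi(\varepsilon_s)=\varepsilon_s,\quad
\phi(x_\kappa)=\varepsilon_{S(\kappa)}\,\xi_\kappa .$$

We use weights in $\N\times\N^S$, and write $1_A$ for the indicator function of
a subset $A$. Give $\varepsilon_s$ the weight $(0,1_{\{s\}})$. If $\kappa$ has
size $k$, give $x_\kappa$ the weight $(k,1_{S(\kappa)})$. A monomial of this
last weight has the form
$$\varepsilon_A\,x_{\kappa_1}\cdots x_{\kappa_q},$$
where the sets $A,S(\kappa_1),\ldots,S(\kappa_q)$ partition $S(\kappa)$ and the
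sizes of the $\kappa_i$ add up to $k$. By (a) and (b), the possible choices are
exactly those in which the $\kappa_i$ have pairwise disjoint supports and their
union is a face of $\kappa$. The set $A$ is determined by the $\kappa_i$, and
$\phi$ sends the monomial to
$\pm\varepsilon_{S(\kappa)}\xi_{\kappa_1}\cdots\xi_{\kappa_q}$. We conclude
that
\begin{equation}\label{eq:phi}
\text{$\phi$ maps the weight space of $x_\kappa$ isomorphically onto }
\varepsilon_{S(\kappa)}F_\kappa .
\end{equation}

Extend $\phi$ linearly over $\Lambda V$. By (\ref{eq:filtered}) and
(\ref{eq:phi}), there is a unique weight-preserving derivation $D$ of
$\Lambda V\otimes\Lambda U$, extending the differential of $\Lambda V$, with
$D\varepsilon_s=0$ and $\phi D=D\phi$. The element $D^2x_\kappa$ has the weight
of $x_\kappa$ and is killed by $\phi$. So it is zero, by (\ref{eq:phi}).

By (\ref{eq:filtered}), no term of $Dx_\kappa$ involves $x_\kappa$. Every term
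is therefore divisible by $\varepsilon_{S_\kappa}$. Every term also contains
some $x_{\kappa'}$, since $k>0$. Thus
$DU\subseteq\Lambda V\otimes\Lambda^{\geq2}U$, and we have a weighted family.

Let $\mathcal D'\subseteq\Der^0(\Lambda U)$ consist of the derivations that
vanish on all the $\varepsilon_s$. The weight space of $\varepsilon_s$ is
spanned by $\varepsilon_s$, so the quotient $\Der^0(\Lambda U)/\mathcal D'$ is
concentrated in degree zero. Hence
$$H_i(\mathcal D')\cong H_i(\Der^0(\Lambda U))\qquad\text{for } i\geq1 .$$
By (\ref{eq:phi}), the equation $\phi\circ\tilde\theta=(1\otimes\theta)\circ\phi$
defines a degree-preserving bijection $\theta\mapsto\tilde\theta$ from
$\mathcal D$ to $\mathcal D'$. This is an isomorphism of complexes, since $\phi$
commutes with the differentials. The terms of $\phi D=D\phi$ that are linear in
$V$ show that it carries the $\theta'_j$ to the cycles (\ref{eq:theta}) of the
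new family. Completeness now follows from Proposition~\ref{prop:D}.
\end{proof}

\section{Realization Results}\label{sec:realization}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $Y$ is contractible, take $M$ to be an odd-dimensional sphere of dimension
greater than $n$. Otherwise, apply Proposition~\ref{prop:reduction} to the
family of Theorem~\ref{thm:odd}.
\end{proof}

We now allow $Y$ to have homotopy in infinitely many degrees.

\begin{corollary}\label{cor:range}
Let $Y$ be a simply connected rational space of finite type and let $n\geq2$.
There is an odd sphere tower $M$ such that $Y$ and $\Baut_1(M)_\Q$ have
equivalent $n$th Postnikov sections. In particular:
\begin{itemize}
\item[(1)] every graded commutative $\Q$-algebra $H$ of finite type, with
$H^0=\Q$ and $H^1=0$, agrees through degree $n$ with $H^*(\Baut_1(M);\Q)$ for
some odd sphere tower $M$;
\item[(2)] every positively graded Lie algebra of finite type over $\Q$ agrees
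in degrees less than $n$ with the Samelson algebra $\pi_*(\aut_1(M))\otimes\Q$
for some odd sphere tower $M$.
\end{itemize}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the $n$th Postnikov section of $Y$. The
projection of a space to this section is an isomorphism on cohomology through
degree $n$. For (1), take $Y$ to be the formal space with cohomology $H$. For
(2), take $Y$ to be the coformal space with the given homotopy Lie algebra.
\end{proof}

\begin{corollary}\label{cor:retract}
For a simply connected rational space $Y$, the following are equivalent:
\begin{itemize}
\item[(1)] $\pi_*(Y)$ is finite-dimensional;
\item[(2)] $Y$ is a Postnikov section of $\Baut_1(X)_\Q$ for some simply
connected elliptic finite complex $X$;
\item[(3)] $Y$ is a homotopy retract of $\Baut_1(X)_\Q$ for some simply
connected elliptic finite complex $X$.
\end{itemize}
\end{corollary}

\begin{proof}
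Theorem~\ref{thm:main} shows that (1) implies (2) and (3). Conversely, the
minimal model of an elliptic space has finitely many generators. Its
derivations of positive degree thus form a finite-dimensional space. So
$\Baut_1(X)_\Q$ has finite-dimensional homotopy, by Theorem~\ref{thm:LS}, and
the same holds for its Postnikov sections and its retracts.
\end{proof}

The theorem may also be read as a statement about the classification of
fibrations. Let $Y$, $n$ and $M$ be as in Theorem~\ref{thm:main}. The map $h$
has a left homotopy inverse, so
$$h_*\colon[B,Y]\to[B,\Baut_1(M_\Q)]$$
is injective for every CW complex $B$. It is bijective when $\dim B\leq n$,
since $h$ is an $n$-equivalence. In this sense, every homotopy classification
problem with a simply connected $\pi$-finite rational target is part of the
classification of fibrations with one fixed elliptic fibre.

Our last example compares these results with the known obstructions.

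\begin{example}
Let $Y$ be the rationalization of $S^{2m}$, of $\C P^2$, or of
$K(\Z,m)\times K(\Z,m+1)$ with $m\geq2$. By \cite{B-L-Z1,L-S2}, there is no
simply connected $\pi$-finite $X$ with $\Baut_1(X)_\Q\simeq Y$. On the other
hand, for every sufficiently large $n$, Theorem~\ref{thm:main} gives an odd
sphere tower $M$ and a fibration
$$Z\longrightarrow\Baut_1(M)_\Q\longrightarrow Y$$
that has a section, with $Z$ an $n$-connected $\pi$-finite space. The
obstructions thus prevent $Z$ from being contractible, but they place no bound
on its connectivity.
\end{example}

\end{document}
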